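\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\mean}[1]{\langle{#1}\rangle}
\newcommand{\sixj}[6]{\left\{\begin{array}{ccc}#1&#2&#3\\#4&#5&#6\end{array}\right\}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cH}{{\cal H}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}

\title{\Large\bf Exact physical boundary state\\ for the quantum tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine exactly the physical boundary state of the Ponzano-Regge tetrahedron, previously known at leading order and within a Gaussian ansatz. Stability under the kernel at one given time cannot select this state: we exhibit exact semiclassical eigenstates whose edge correlator has an arbitrary leading coefficient. We therefore require stability also under a change of the elapsed time. For every spin and every background this condition has exactly one solution, a coherent intertwiner. The Gaussian of Livine and Speziale, with its width and its phase, is the large spin limit of this solution. We compute the edge correlator for all spins, and extend the uniqueness result and the correlator to arbitrary frozen spins and to any number of tetrahedra stacked on a polygon. The inverse distance law of the single tetrahedron turns out to be a contact term.
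\end{abstract}

\section{Introduction}

Spinfoam models define a path integral for gravity without a background metric. To extract correlation functions from them, one contracts the amplitude of a finite region with a boundary state peaked on a classical geometry \cite{Rovelli}. The answer depends on this state already at leading order, so the calculation is predictive only if the dynamics selects the state.

The simplest testing ground is a single tetrahedron of the Ponzano-Regge model \cite{PR}, with four edges frozen to a spin $j$ that plays the role of time \cite{Colosi,toy}. The correlator of the two free edges has been expanded to all orders in $1/j$ \cite{BLSS}, using a boundary state chosen for convenience. Livine and Speziale \cite{LS} proposed to select the state by its stability under evolution. At leading order in the large spin limit, they found that this fixes the width and the phase of a Gaussian ansatz, and that the correlator is then $-1/2j$. The same idea was later applied to the Barrett-Crane 4-simplex, again for Gaussians and at leading order \cite{DL}. To our knowledge, three questions have remained open:

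(i) Which exact state does the Gaussian approximate, and is it unique once the ansatz is dropped?

(ii) What is the correlator of this state beyond leading order?

(iii) Do the selection of the state and the inverse distance law survive for unequal spins and larger triangulations?

We answer all three in 3d Riemannian gravity. The criterion of \cite{LS} first has to be strengthened, because without the ansatz it leaves the leading coefficient of the correlator completely free. We add the requirement that the state be stable when the elapsed time changes by one quantum. The resulting linear equation has a unique solution for each background. On isosceles backgrounds, the real and imaginary parts of this solution are exact eigenvectors of the kernel, and the real part converges in norm to the Gaussian of \cite{LS}. We then prove uniqueness for an arbitrary polygon of frozen edges, and compute all the two-point functions of lengths, both exactly and at large spins.

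The solutions belong to a known family, the coherent intertwiners of \cite{coh}, and we rely on tools developed for them. Their components in the recoupling basis, and the peakedness of these components, were obtained by Freidel, Krasnov and Livine \cite{FKL}. The annihilation operators we use are those of \cite{FL}, whose eigenstates are sums of coherent intertwiners over all spins \cite{DL2}. Shifting spins by gluing flattened tetrahedra is an idea of \cite{tent}. Semiclassical expansions of expectation values were studied in \cite{Schliemann}, and the mean and variance of a single recoupling spin, for four equal spins, recently in \cite{Raugas}. Our contributions are the dynamical selection of these states at fixed spins, their identification with the state sought in \cite{LS}, and the formulas for the correlations.

\section{From the kernel to a selection rule}\label{rule}

We write $n=2j\geq1$ and $d_a=2a+1$. The initial and final edges carry spins $a,b\in\{0,\dots,n\}$, and the kernel is the real symmetric matrix
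\begin{equation}\label{K}
K_{ab}[j]=\sqrt{d_ad_b}\,\sixj ajjbjj,\qquad K^2=1 .
\end{equation}
A background is a flat tetrahedron with four edges of length $j$ and two opposite edges of lengths $a_0$ and $b_0$. We describe its shape by
\begin{equation}
\alpha=\frac{a_0^2}{4j^2},\qquad \beta=\frac{b_0^2}{4j^2},\qquad \gamma=1-\alpha-\beta .
\end{equation}
We assume that it is non-degenerate, which means $\alpha,\beta,\gamma>0$. Large spin limits are taken at fixed shape. The exterior dihedral angles, $\theta$ at the frozen edges and $\theta_0$ at the initial edge, satisfy
\begin{equation}\label{angles}
\cos\theta=-\sqrt{\frac{\alpha\beta}{(1-\alpha)(1-\beta)}},\qquad
\cos\frac{\theta_0}2=\sqrt{\frac{\beta}{1-\alpha}} .
\end{equation}
The result of \cite{LS} concerns the isosceles case $a_0=b_0$. It says that
\begin{equation}\label{gauss}
e^{-(a-a_0)^2/4\sigma}\cos\Big(\frac{d_a}2\theta_0+\phi\Big),\qquad
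\sigma=\frac{4j^2-a_0^2}{8j},\qquad \phi=d_j\theta+\frac{\pi-\theta}4,
\end{equation}
solves $K\psi=\psi$ at leading order. With a complex exponential in place of the cosine, the equation solved is
\begin{equation}\label{stable}
K\psi=\overline\psi .
\end{equation}
It states that the real and imaginary parts of $\psi$ have eigenvalues $+1$ and $-1$.

The squared lengths of the initial and final edges are the operators $A={\rm diag}(a(a+1))$ and $B=KAK$. We define their correlator in a state $\psi$ as
\begin{equation}\label{W}
W=\frac{\Cov(A,B)}{\mean A\mean B},\qquad
\Cov(A,B)=\frac12\mean{AB+BA}-\mean A\mean B .
\end{equation}
If \eqref{stable} holds, or if $\psi$ is a real eigenvector, then
\[
\Cov(A,B)={\rm Re}\,\frac{\sum_{a,b}h(a)h(b)\,\psi(a)\psi(b)\,K_{ab}}{\sum_{a,b}\psi(a)\psi(b)\,K_{ab}},
\qquad h(a)=a(a+1)-\mean A .
\]
So $W$ is the two-point function of \cite{LS}, with the background lengths replaced by expectation values.

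Condition \eqref{stable} is weak, because $K$ has only two eigenvalues. In Appendix~\ref{squeezed} we construct, for each $\kappa>0$, exact solutions that are peaked on the isosceles background, have minimal uncertainty at leading order, and give
\begin{equation}\label{any}
\lim_{j\to\infty}2j\,W=\frac{\kappa\gamma-\kappa^{-1}}{2\alpha}.
\end{equation}
This takes every real value. The uniqueness found in \cite{LS} thus relies on the form of the ansatz, and a further condition is needed.

The same degeneracy occurs for a harmonic oscillator observed after half a period, when every even wave function is stable. There one recovers the energy eigenstates by comparing two different times. To do so here we need a map between the state spaces at times $j$ and $j-\frac12$, and the model provides one. On each of the two triangles of a slice, glue a thin tetrahedron with one edge of spin $\frac12$, so that all the frozen edges are shortened to $j-\frac12$. The amplitude of this move is \cite{Edmonds}
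\[
\sixj ajj{\frac12}{j-\frac12}{j-\frac12}^2=\frac{(n-a)(n+a+1)}{n^2(n+1)^2}.
\]
Dropping the constant denominator, we obtain the map
\begin{equation}\label{U}
(U\psi)(a)=(n-a)(n+a+1)\,\psi(a),\qquad a=0,\dots,n-1 .
\end{equation}
The time can be shortened on the final slice or on the initial one. Our selection rule is that the two operations give the same state,
\begin{equation}\label{criterion}
U\,K[j]\,\psi=\mu\;K[j-\tfrac12]\,U\,\psi ,
\end{equation}
for some complex number $\mu$. This number is the analog of the phase $e^{-iE\,\delta T}$ of an energy eigenstate. Equation \eqref{criterion} is our only new postulate for the tetrahedron, and we make no assumption on the form of $\psi$.

\section{The tetrahedron}

We show in this section that for every $j$ and $\mu$ the solution of \eqref{criterion} is unique up to normalization. It is
\begin{equation}\label{state}
\Psi_\mu(a)=c_a\,P_a(1+2\mu),\qquad c_a=\frac{\sqrt{d_a}}{(n-a)!\,(n+a+1)!},
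\end{equation}
where $P_a$ is the Legendre polynomial. The number $\mu$ is fixed by the oriented background,
\begin{equation}\label{mu}
\mu=\frac{1-\beta}{1-\alpha}\,e^{-2i\theta},
\end{equation}
and the opposite orientation corresponds to $\bar\mu$. In the isosceles case, the state
\begin{equation}\label{iso}
\Psi(a)=e^{in\theta}\,c_a\,P_a(1+2e^{-2i\theta})
\end{equation}
satisfies $K\Psi=\overline\Psi$ exactly.

\subsection{Spinor variables}

We first recall some known facts. We state them for any number $N$ of frozen edges, with spins $j_i$ and integer $J=\sum_ij_i$. The intertwiner space $\cH$ consists of the $\SU(2)$-invariant polynomials in spinors $z_1,\dots,z_N\in\mathbb C^2$ that have degree $2j_i$ in $z_i$. Its scalar product makes $\partial/\partial z$ the adjoint of $z$ \cite{Bargmann}. With $p_{ik}=\det(z_i,z_k)$, it is spanned by the monomials
\[
p^m=\prod_{i<k}p_{ik}^{m_{ik}},\qquad m_{ik}=m_{ki}\in\mathbb N,\qquad \sum_{k\neq i}m_{ik}=2j_i .
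\]
These are related by the Pl\"ucker identity $p_{ir}p_{ks}=p_{ik}p_{rs}+p_{is}p_{kr}$. Let $F_{ik}$ be the adjoint of the multiplication by $p_{ik}$. It lowers $j_i$ and $j_k$ by $\frac12$, and \cite{FL}
\begin{equation}\label{R}
R_{ik}\equiv F_{ik}^\dagger F_{ik}=(j_i+j_k)(j_i+j_k+1)-(\vec J_i+\vec J_k)^2 .
\end{equation}

Given spinors $\zeta_i$, the coherent intertwiner $\ket\zeta$ is the projection on $\cH$ of $\prod_i(\zeta_i^Tz_i)^{2j_i}/(2j_i)!$. For every $f\in\cH$ with real coefficients it satisfies
\begin{equation}\label{repro}
\mean{f|\zeta}=f(\zeta),\qquad\text{and hence}\qquad F_{ik}\ket\zeta=p_{ik}(\zeta)\,\ket\zeta ,
\end{equation}
where the last ket carries the lowered spins. Its expansion and its norm are \cite{FH}
\begin{equation}\label{norm}
\ket\zeta=\frac1{(J+1)!}\sum_m\frac{p^m(\zeta)\,p^m}{\prod_{i<k}m_{ik}!},\qquad
\mean{\zeta|\zeta}=\frac1{(J+1)!}\sum_m\frac{|p^m(\zeta)|^2}{\prod_{i<k}m_{ik}!}.
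\end{equation}
A closed polygon with edge vectors $j_i\vec e_i$, $|\vec e_i|=1$, determines unit spinors $\zeta_i$ up to phases through $\zeta_i^\dagger\vec\sigma\zeta_i=\vec e_i$. They obey $|p_{ik}(\zeta)|^2=(1-\vec e_i\cdot\vec e_k)/2$.

\subsection{The kernel as a reflection}\label{kernel}

For four spins equal to $j$, the space $\cH$ consists of the homogeneous polynomials of degree $n$ in
\[
X=p_{12}p_{34},\qquad Y=p_{14}p_{23},
\]
since $p_{13}p_{24}=X+Y$. The operators $A=(\vec J_1+\vec J_2)^2$, $B=(\vec J_2+\vec J_3)^2$ and $C=(\vec J_1+\vec J_3)^2$ have simple spectra and add up to $4j(j+1)$. The normalized eigenvectors of $A$ are
\begin{equation}\label{basis}
\ket a=c_a\,X^nP_a(1+2Y/X).
\end{equation}
This is the equal spin case of the Jacobi polynomial formula of \cite{FKL}. We rederive it because we need the exact normalizations and signs.

Take $\zeta_1=\zeta_2=(1,0)$ and $\zeta_3=\zeta_4=(0,1)$, a point where $(X,Y)=(0,1)$. Then $F_{12}\ket\zeta=0$, so this state has $a=n$. By \eqref{norm},
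\[
\ket\zeta=\frac{\sum_k\binom nk^2Y^k(X+Y)^{n-k}}{n!^2\,(2n+1)!}=\frac{X^nP_n(1+2Y/X)}{n!^2\,(2n+1)!},
\qquad \mean{\zeta|\zeta}=\frac{\binom{2n}n}{n!^2\,(2n+1)!}.
\]
This gives \eqref{basis} for $a=n$. The multiplication by $X$ is injective and commutes with $A$, and $XX^\dagger=R_{12}R_{34}=(n(n+1)-A)^2$. It therefore sends the vector $\ket a$ at spin $j-\frac12$ to $(n-a)(n+a+1)$ times a unit eigenvector at spin $j$. This proves \eqref{basis} by induction on $n$. It also shows that \emph{$U$ is the matrix of $X^\dagger=F_{12}F_{34}$ in the basis $\ket a$.}

The exchange $z_1\leftrightarrow z_3$ sends $(X,Y)$ to $(-Y,-X)$ and $A$ to $B$. Hence
\[
\ket b'=c_b\,Y^nP_b(1+2X/Y)
\]
is an orthonormal eigenbasis of $B$, in which $Y^\dagger=F_{14}F_{23}$ has the matrix $U$. By the definition of the $\{6j\}$ symbol, $\mean{a|b}'=\epsilon_a\epsilon'_bK_{ab}$ for some signs $\epsilon_a,\epsilon'_b$. For $a=n$, equation \eqref{repro} shows that this overlap is a positive multiple of the value of $\ket b'$ at $(0,1)$, which is $c_b>0$. By symmetry the overlap is also positive for $b=n$. The same holds for $K$, since
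\[
\sixj ajj{2j}jj=\frac{n!^2}{(n-a)!\,(n+a+1)!}.
\]
It follows that $\epsilon_a\epsilon_b'=1$ for all $a,b$. Thus \emph{$K$ is the matrix of the reflection $X\leftrightarrow Y$.} Evaluating $\ket b'=\sum_aK_{ab}\ket a$ at $(X,Y)=(1,\mu)$ gives, for $\mu\neq0$,
\begin{equation}\label{cross}
K\Psi_\mu=\mu^n\,\Psi_{1/\mu}.
\end{equation}
This is an instance of the known role of $\{6j\}$ symbols as connection coefficients of Jacobi polynomials \cite{KV}.

The spectrum of $K$ can also be read off. The exchange $z_1\leftrightarrow z_3$ acts as $(-1)^{n-c}$ on the eigenvector $\ket c''$ of $C$ with eigenvalue $c(c+1)$, so
\begin{equation}\label{spec}
K\ket c''=(-1)^c\,\ket c'',\qquad c=0,\dots,n .
\end{equation}
This is Racah's sum rule \cite{Edmonds}, and it provides the complete eigenbasis asked for in \cite{LS}.

\subsection{Exact states}

The components of a state $\psi$ on the basis $\ket b'$ are $K\psi$. The two sides of \eqref{criterion} are therefore the components, on the primed basis at spin $j-\frac12$, of the two sides of
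\begin{equation}\label{pencil}
Y^\dagger\psi=\mu\,X^\dagger\psi .
\end{equation}
Pairing with the basis $X^{n-1-k}Y^k$, we see that this is equivalent to
\[
\mean{X^{n-k}Y^k|\psi}=\mu^k\mean{X^n|\psi},\qquad k=0,\dots,n .
\]
These relations have exactly one solution up to normalization. It obeys $\mean{f|\psi}=f(1,\mu)$ for every real polynomial $f(X,Y)$, and $f=\ket a$ gives \eqref{state}. By \eqref{repro}, it is proportional to the coherent intertwiner with $Y(\zeta)/X(\zeta)=\mu$.

It remains to relate $\mu$ to the geometry. The frozen edges of the background form a closed quadrilateral, for which
\begin{equation}\label{u}
\big(|X|,\,|Y|,\,|X+Y|\big)(\zeta)=(1-\alpha,\,1-\beta,\,1-\gamma)\equiv(u_1,u_2,u_3).
\end{equation}
The $u_i$ are the sides of a triangle of perimeter 2 in the complex plane, and the strict triangle inequalities read $\alpha,\beta,\gamma>0$. A reflection of the quadrilateral conjugates $\mu$. So the non-real values of $\mu$ are in one-to-one correspondence with the oriented backgrounds. Solving \eqref{u} for one orientation gives
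\begin{equation}\label{sqrtmu}
\mu=\Big(\frac{\sqrt{\alpha\beta}+i\sqrt\gamma}{1-\alpha}\Big)^2 .
\end{equation}
This is \eqref{mu}, by \eqref{angles} and the identity $\alpha\beta+\gamma=(1-\alpha)(1-\beta)$.

If $a_0=b_0$ then $1/\mu=\bar\mu$, and \eqref{cross} gives $K\Psi=e^{-in\theta}\Psi_{\bar\mu}=\overline\Psi$ as claimed. In general, $K$ maps the state of the background $(a_0,b_0)$ to a multiple of the conjugate state of $(b_0,a_0)$.

\subsection{Semiclassical limit}

We now prove that on every background, up to a constant phase,
\begin{equation}\label{limit}
\Big\|\frac{\Psi_\mu}{\|\Psi_\mu\|}-\frac{G}{\|G\|}\Big\|=O(j^{-1/2}),\qquad
G(a)=\exp\Big\{-\frac{(a-a_0)^2}{4\sigma}+i\frac{d_a}2\theta_0\Big\},
\end{equation}
with the width $\sigma$ of \eqref{gauss}.

Let $\tau=\eta+i\theta_0$, where $\tanh(\eta/2)=\sqrt\alpha$. From \eqref{angles} we get $\sinh(\tau/2)=(\sqrt{\alpha\beta}+i\sqrt\gamma)/(1-\alpha)$, so that $1+2\mu=\cosh\tau$. Since $\eta>0$, the Laplace-Heine formula \cite{Szego} applies:
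\[
P_a(\cosh\tau)=\frac{e^{d_a\tau/2}}{\sqrt{\pi d_a\sinh\tau}}\,\big(1+O(1/d_a)\big).
\]
Up to a positive constant, we then have
\begin{equation}\label{binom}
\Psi_\mu(a)\propto\frac{e^{id_a\theta_0/2}}{\sqrt{\sinh\tau}}\;{\cal B}(n+a+1)\,\big(1+O(1/d_a)\big).
\end{equation}
Here $\cal B$ is the binomial distribution with $2n+1$ trials and success probability $e^\eta/(1+e^\eta)=(1+\sqrt\alpha)/2$. Its mean lies at $a=a_0+O(1)$, and its variance is $(2n+1)(1-\alpha)/4=2\sigma+O(1)$.

Put $\delta=a-a_0$. For $|\delta|\leq n^{2/3}$, Stirling's formula gives
\[
{\cal B}(n+a+1)=\frac{e^{-\delta^2/4\sigma}}{\sqrt{4\pi\sigma}}
\Big[1+O\Big(\frac{1+|\delta|}n+\frac{|\delta|^3}{n^2}\Big)\Big].
\]
Outside this window both $\cal B$ and the Gaussian decrease monotonically, so they are smaller than any power of $n$. The Gaussian moments of $|\delta|^k$ are $O(n^{k/2})$, and summing the squared errors gives \eqref{limit}.

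In the isosceles case we can also follow the constant phase. There $\sinh(\tau/2)=e^{i(\pi-\theta)}$, while $\cosh(\tau/2)$ lies in the first quadrant and has square $2|\cos\theta|\,e^{i(\pi-\theta)}$. Hence $\arg\sinh\tau=\frac32(\pi-\theta)$. By \eqref{binom}, the constant phase of \eqref{iso} is
\[
n\theta-\frac34(\pi-\theta)=d_j\theta+\frac{\pi-\theta}4\pmod\pi .
\]
This is the phase $\phi$ of \eqref{gauss}. Thus ${\rm Re}\,\Psi$ is an exact eigenvector that coincides with the state of \cite{LS}, up to a real factor and a relative error $O(j^{-1/2})$ in norm.

We add three remarks.
\begin{enumerate}
\item The reality of the width was an assumption in \cite{LS}. Here it follows from \eqref{criterion}, because the phase in \eqref{binom} is linear in $a$.
\item The asymptotics of the $\{6j\}$ symbol were never used. Equation \eqref{cross} holds on the whole range of $a$ and $b$, including the degenerate and classically forbidden regions excluded in \cite{LS}.
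\item The eigenvector with eigenvalue $-1$ is ${\rm Im}\,\Psi$. It corresponds to shifting $\phi$ by $\pi/2$; the shift by $\pi$ quoted in \cite{LS} only changes the overall sign.
\end{enumerate}

\section{Physical state for an arbitrary polygon}

Let us now freeze $N\geq4$ edges with arbitrary spins $j_i$, forming a closed polygon. A slice is a triangulation of this polygon. Each diagonal cuts off a set $I$ of consecutive edges, and its squared length is
\[
A_I=\Big(\sum_{i\in I}\vec J_i\Big)^2 .
\]
The spins of the diagonals label a recoupling basis of $\cH$. Gluing a tetrahedron flips one diagonal. The Ponzano-Regge kernel of any stack of such tetrahedra is thus, up to sign conventions, the change of basis between its initial and final slices. A vector of $\cH$ gives wave functions on all the slices, and these evolve into one another.

By \eqref{R}, on a triangle with sides $j_i,j_k,a$ the operator $F_{ik}$ multiplies by $\sqrt{(j_i+j_k-a)(j_i+j_k+a+1)}$. Up to normalization and sign, this is the amplitude of a thin tetrahedron. For non-adjacent edges, $F_{ik}$ is the same move conjugated by a reordering of the edges. Four edges can be shortened in pairs in different ways, and we again ask that the results agree:
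\begin{equation}\label{critN}
F_{is}F_{kr}\,\psi=\mu_{ikrs}\,F_{ik}F_{rs}\,\psi\qquad\text{for all }i<k<r<s .
\end{equation}
The background is a closed polygon whose directions $\vec e_i$ are pairwise distinct, so that all $p_{ik}(\zeta)\neq0$. As for the tetrahedron, it fixes the constants to be the cross-ratios $\mu_{ikrs}=(p_{is}p_{kr}/p_{ik}p_{rs})(\zeta)$. For $N=4$ there is a single equation, which is \eqref{pencil} with arbitrary spins.

\emph{The only solution of \eqref{critN}, up to normalization, is $\ket\zeta$.} It is a solution by \eqref{repro}, and it is non-zero by \eqref{norm}. Conversely, let $\psi$ be a solution and set
\[
\rho(m)=\frac{\mean{p^m|\psi}}{p^m(\zeta)} .
\]
The monomials span $\cH$, so it is enough to show that $\rho$ is constant.

We view $m$ as a graph on $N$ nodes, with $m_{ik}$ links between $i$ and $k$ and no loops. Node $i$ has valence $2j_i$. A \emph{switch} takes two links with four distinct ends and reconnects these ends in another way. Pairing \eqref{critN} with a monomial shows that $\rho$ is unchanged by the switch $(ik)(rs)\to(is)(kr)$. The Pl\"ucker identity, applied to the numerator and the denominator of $\rho$, then gives the same value for $(ir)(ks)$. So $\rho$ is invariant under all switches.

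Any two such graphs $m,m'$ are connected by switches \cite{Hakimi}, and we include the short argument. Pick a link $(ik)$ of $m'$. It suffices to create this link in $m$, since we can then delete it from both graphs and use induction on the number of links. Suppose that it is absent from $m$. If $m$ has links $(ir)$ and $(ks)$ with $r\neq s$, one switch creates it. Otherwise, all the links of $m$ at $i$ and at $k$ end on one node $r$. Since $m'$ has a link avoiding $r$, the valence of $r$ is less than the total number of links. Hence $m$ also has a link $(st)$ avoiding $r$, and this link must avoid $i$ and $k$. The switch $(ir)(st)\to(is)(rt)$ brings us back to the first case, which completes the proof.

\section{Graviton propagator at all spins}

\subsection{Exact correlations}

The terms of the norm \eqref{norm} are positive, so they define a probability distribution on graphs,
\begin{equation}\label{prob}
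{\rm Prob}(m)\propto\prod_{i<k}\frac1{m_{ik}!}\Big(\frac{1-\vec e_i\cdot\vec e_k}2\Big)^{m_{ik}} .
\end{equation}
In this subsection and the next, we denote its averages of the $m$'s by a bar and its covariances by $\cov$. For any set $I$ of edges, consecutive or not, let $J_I=\sum_{i\in I}j_i$, and let $m_I$ be the number of links with both ends in $I$. In the physical state,
\begin{align}
\mean{A_I}&=J_I(J_I+1)-(J+1)\,\bar m_I,\label{one}\\
\Cov(A_I,A_{I'})&=(J+1)\big[J\,\cov(m_I,m_{I'})-\bar m_I\,\bar m_{I'}\big]
\qquad\text{if }I\cap I'=\emptyset .\label{two}
\end{align}

To prove this, we sum \eqref{R} over the pairs in $I$ and get
\[
A_I=J_I(J_I+1)-\sum_{i<k\,\in I}R_{ik}.
\]
By \eqref{repro}, $\mean{\zeta|R_{ik}|\zeta}$ is $|p_{ik}(\zeta)|^2$ times the norm \eqref{norm} at the lowered spins, where $J$ becomes $J-1$. Shifting $m_{ik}$ by one in that sum gives $\mean{R_{ik}}=(J+1)\,\bar m_{ik}$. For disjoint pairs we have $R_{ik}R_{rs}=(F_{ik}F_{rs})^\dagger F_{ik}F_{rs}$, and the same step gives $\mean{R_{ik}R_{rs}}=J(J+1)\,\overline{m_{ik}m_{rs}}$. Summing over pairs yields \eqref{one} and \eqref{two}.

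These formulas determine every two-point function. On $\cH$, the operator $A_I$ is unchanged when $I$ is replaced by its complement, so \eqref{two} also covers variances and nested sets. Two crossing sets $I,I'$ divide the edges into four cells $Q_1,\dots,Q_4$. Let $I''$ be their symmetric difference. The closure $\sum_i\vec J_i=0$ gives $A_I+A_{I'}+A_{I''}=\sum_rA_{Q_r}$, and therefore
\begin{equation}\label{crossing}
2\,\Cov(A_I,A_{I'})=\Var\Big(\sum_rA_{Q_r}-A_{I''}\Big)-\Var A_I-\Var A_{I'} .
\end{equation}
The right hand side involves only disjoint or nested sets.

\subsection{Back to the tetrahedron}

For four equal spins a graph is given by three integers of sum $n$, namely $m_1=m_{12}=m_{34}$, $m_2=m_{14}=m_{23}$ and $m_3=m_{13}=m_{24}$. With the $u_i$ of \eqref{u}, the partition function of \eqref{prob} is proportional to
\begin{equation}\label{Z}
Z=\sum_{m_1+m_2+m_3=n}\Big(\frac{n!\;u_1^{m_1}u_2^{m_2}u_3^{m_3}}{m_1!\,m_2!\,m_3!}\Big)^2
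=\int_{[-\pi,\pi]^2}\frac{d\varphi_1d\varphi_2}{4\pi^2}\,\big|u_1e^{i\varphi_1}+u_2e^{i\varphi_2}+u_3\big|^{2n}.
\end{equation}
Treating the $u_i$ as independent and setting $D_i=\frac12u_i\partial_{u_i}$, we have $\bar m_i=D_i\ln Z$ and $\cov(m_1,m_2)=D_1D_2\ln Z$. Equation \eqref{crossing} reduces to $2\,\Cov(A,B)=\Var C-\Var A-\Var B$. Inserting \eqref{one} and \eqref{two} with $J=2n$, we find
\begin{equation}\label{Wexact}
W=\frac{(2n+1)\big[2n\,\cov(m_1,m_2)+\frac12(\bar m_1^2+\bar m_2^2-\bar m_3^2)\big]}
{\big[n(n+1)-(2n+1)\bar m_1\big]\big[n(n+1)-(2n+1)\bar m_2\big]} .
\end{equation}
This is the exact correlator, for every spin and every background. At each $j$ it is a rational function of $a_0^2$ and $b_0^2$. For example, on the equilateral background $a_0=b_0=j$ at $j=\frac12$, we have $(\bar m_1,\bar m_2,\bar m_3)=(9,9,4)/22$ and $W=-267/289$.

The integrand of \eqref{Z} has a single global maximum, at $\varphi_1=\varphi_2=0$, and it is non-degenerate. Laplace's method gives an expansion to all orders in $1/n$, which starts with
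\[
\ln Z=\Big(2n+\frac32\Big)\ln(u_1+u_2+u_3)-\frac12\ln(u_1u_2u_3)-\ln(4\pi n)+O(1/n).
\]
The derivatives of $Z$ are integrals of the same type, and all these expansions are locally uniform in the $u_i$, so we may differentiate term by term. With $\nu=n+\frac34$ and $\sum_iu_i=2$, we get
\[
\bar m_i=\frac{\nu u_i}2-\frac14+O(1/n),\qquad \cov(m_1,m_2)=-\frac{\nu\,u_1u_2}8+O(1/n).
\]
We now use $u_1u_2=\gamma+\alpha\beta$, $u_1+u_2-u_3=2\gamma$ and $u_1^2+u_2^2-u_3^2=2(\gamma-\alpha\beta)$. The numerator and the first factor of the denominator of \eqref{Wexact} become
\[
\Cov(A,B)=-n^3\alpha\beta-\frac{n^2}8(13\alpha\beta+\gamma)+O(n),\qquad
\mean A=n^2\alpha+\frac n4(1+5\alpha)+O(1),
\]
and $\mean B$ is obtained by $\alpha\to\beta$. Hence $W$ has a complete expansion in powers of $1/j$,
\begin{equation}\label{Wexp}
W=-\frac1{2j}+\frac1{32j^2}\Big(7+\frac{2-3\gamma}{\alpha\beta}\Big)+O(j^{-3}).
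\end{equation}
The first term is the result of \cite{LS}, now established for all $a_0$ and $b_0$. The dependence on the shape starts at the next order, and the equilateral background gives $W=-\frac1{2j}+\frac{15}{32j^2}+O(j^{-3})$.

The real eigenvectors ${\rm Re}\,\Psi$ and ${\rm Im}\,\Psi$ have the same correlator up to exponentially small terms. Indeed, for $O=1,A,B$ or $AB+BA$, their matrix elements are $\frac12\big(\Psi^\dagger O\Psi\pm{\rm Re}\,\Psi^TO\Psi\big)$. Each such $O$ is a combination of $1$, the $R_{ik}$ and the products $R_{ik}R_{rs}$ of disjoint pairs. By \eqref{repro}, $\Psi^TO\Psi$ then reduces to integrals $\int dg\prod_i(\zeta_i^Tg\,\zeta_i)^{2j_i}$ with $j_i\in\{j,j-\frac12\}$. These decay exponentially, because no rotation maps a non-planar quadrilateral to its mirror image. In the same normalization, $\Psi^\dagger\Psi$ decays only as a power (see Appendix~\ref{saddle}).

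\subsection{The origin of the inverse distance}

On a general polygon, let all the spins grow proportionally to $\lambda$. Let $\vec a=\sum_{i\in I}j_i\vec e_i$ and $\vec b=\sum_{i\in I'}j_i\vec e_i$ be two diagonals of the background. In Appendix~\ref{saddle} we prove that $\mean{A_I}=\vec a^{\,2}+O(\lambda)$ and
\begin{equation}\label{bridge}
\Cov(A_I,A_{I'})=2\,\vec a\cdot\big(M_{I\cap I'}-M_IM^{-1}M_{I'}\big)\,\vec b+O(\lambda^2),
\qquad M_I=\sum_{i\in I}j_i\,(1-\vec e_i\vec e_i^{\;T}).
\end{equation}
Here $M$ is the same sum over all the edges, the matrix that governs the norm of coherent intertwiners \cite{coh}. Both terms are of order $\lambda^3$. The first is a contact term, supported on the frozen edges common to $I$ and $I'$. The second comes from the closure of the polygon, and has rank at most three as a matrix in $I,I'$.

For the tetrahedron with equal spins, $I=\{1,2\}$ and $I'=\{2,3\}$. The vectors $\vec a$ and $\vec b$ are orthogonal. Moreover $\vec a$ is an eigenvector of $M_I$ and $M$, and $\vec b$ is an eigenvector of $M_{I'}$ and $M$. So the second term vanishes. Since $\vec a\cdot\vec e_2=a_0^2/2j$ and $\vec b\cdot\vec e_2=b_0^2/2j$, the first term is $-a_0^2b_0^2/2j$. The law $W\simeq-1/2j$ thus comes entirely from the contact term.

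This law does not extend to separated diagonals. Take $I$ and $I'$ disjoint, and move the edge vectors lying between them to the other side of the polygon. The new polygon is still closed, and the two diagonals have been translated until they touch. The exact expression \eqref{two} does not refer to the order of the edges, so the correlator is unchanged, at every spin. This gives a precise form, for the states selected here, to the argument of \cite{LS} that no local degree of freedom propagates.

\section{Conclusions}

Stability under the kernel at a single time does not determine the boundary state of the quantum tetrahedron, even at leading order. Stability under a change of time does. Its unique solution is the coherent intertwiner \eqref{state}, which gives exact eigenvectors of the kernel and reproduces the Gaussian of \cite{LS} with a controlled error. The correlator is then given by \eqref{Wexact} at all spins, with no free parameter. The same rule selects a unique state on any polygon, where the correlations are given by \eqref{two}, \eqref{crossing} and \eqref{bridge}.

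As in \cite{LS}, our states are physical in the gauge-fixed setting where some edges are frozen. The proofs also use the topological invariance of the 3d model, through which every kernel is a change of basis. Whether a similar rule selects the boundary state of a 4d model remains open.

\appendix

\section{Squeezed eigenstates}\label{squeezed}

We prove \eqref{any}. Let $\alpha=\beta$, so that $\gamma=1-2\alpha$, and choose the eigenvectors $\ket c''$ of $C$ to be real. By the three-term recursion of the $\{6j\}$ symbol \cite{SG}, the operator $A-B$ is tridiagonal in this basis. With a suitable choice of signs, its entry between $c-1$ and $c$ is
\[
t_c=\frac{c\,(d_j^2-c^2)}{\sqrt{4c^2-1}} .
\]
Its diagonal vanishes, by \eqref{spec} and $K(A-B)K=B-A$. Define
\[
\chi=\sum_{c=0}^n i^c\,g(c)\,\ket c'',\qquad g(c)=e^{-(c-c_*)^2/4s},\qquad
c_*=n\sqrt\gamma,\qquad s=\frac{\kappa n\alpha}2 .
\]
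Equation \eqref{spec} gives $K\chi=\overline\chi$ exactly, for every $\kappa$. In particular $\mean A=\mean B$.

We write $\simeq$ for equality up to a factor $1+o(1)$. The Gaussian has a width of order $\sqrt n$ and is exponentially small at both ends of the range, so the sums below are Riemann sums of Gaussian integrals. First,
\[
\mean C\simeq n^2\gamma,\qquad \mean A=\mean B\simeq n^2\alpha,\qquad
\Var(A+B)=\Var C\simeq4c_*^2s=2\kappa\,n^3\alpha\gamma .
\]
Next, the components of $(A-B)\chi$ are $i^{c+1}\big[t_{c+1}g(c+1)-t_cg(c-1)\big]$. Near the peak, $t_c\simeq n^2\alpha$ and $t_{c+1}-t_c=O(n)$. The bracket is therefore $2n^2\alpha\,g'(c)$, up to a remainder of norm $O(n)\|g\|$. Since $\|g'\|^2\simeq\|g\|^2/4s$, we obtain
\[
\Var(A-B)\simeq\frac{n^4\alpha^2}s=\frac{2n^3\alpha}\kappa .
\]
So $\chi$ is peaked on $a=b=a_0$, with relative fluctuations of order $n^{-1/2}$. We also have
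\[
\big|\mean{[C,A-B]}\big|=\frac{4\sum_cc\,t_c\,g(c)g(c-1)}{\|g\|^2}\simeq4n^3\alpha\sqrt\gamma .
\]
Hence the uncertainty relation $\Var C\;\Var(A-B)\geq\frac14|\mean{[C,A-B]}|^2$ is saturated at leading order, for every $\kappa$. Finally, $4\,\Cov(A,B)=\Var(A+B)-\Var(A-B)$ gives \eqref{any}. The value found in \cite{LS} corresponds to $\kappa=1$.

\section{Large spin limit on a polygon}\label{saddle}

We prove \eqref{bridge}. Let $\ket e$ be the normalized product of the spin coherent states along the $\vec e_i$. For an invariant operator $O$,
\[
\mean O=\frac{\int dg\,\mean{e|O\,g|e}}{\int dg\,\mean{e|g|e}},\qquad
\mean{e|g|e}=\prod_i(\zeta_i^\dagger g\,\zeta_i)^{2j_i}.
\]
The $\vec e_i$ are not all collinear, so the last product has modulus one only at $g=\pm1$. These two points contribute equally because $J$ is an integer. Away from them the integrands are exponentially small, for any $O$ polynomial in the generators. Write $g=e^{i\vec v\cdot\vec J}$. The closure of the background cancels the linear term of the exponent, leaving
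\begin{equation}\label{weight}
\mean{e|g|e}=\exp\Big\{-\frac14\,\vec v\cdot M\vec v+O(\lambda|\vec v|^3)\Big\},
\end{equation}
with $M$ positive definite. In particular, the denominator is of order $\lambda^{-3/2}$.

Near $g=1$, set $\mean O_g=\mean{e|O\,g|e}/\mean{e|g|e}$. This functional factorizes over the edges. On edge $i$, the generating function of ordered products of generators is the $2j_i$-th power of its value for spin $\frac12$. Every ordered cumulant is therefore $j_i$ times a smooth function of $g$. At $g=1$ the first two cumulants are $j_i\vec e_i$ and
\[
\Gamma_i^{rs}=\frac{j_i}2\big(\delta^{rs}-e_i^re_i^s+i\epsilon^{rst}e_i^t\big).
\]
It follows that $\mean{\vec J_i}_g=j_i\vec e_i+i\Gamma_i\vec v+O(\lambda|\vec v|^2)$. Let $\Gamma_I=\sum_{i\in I}\Gamma_i$. Its antisymmetric part is $\frac i2\epsilon^{rst}a^t$, so $\vec a\cdot\Gamma_I\vec v=\frac12\,\vec a\cdot M_I\vec v$. Expanding in cumulants, we find
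\begin{align*}
\mean{A_I}_g&=\vec a^{\,2}+i\,\vec a\cdot M_I\vec v+O(\lambda^2|\vec v|^2+\lambda),\\
\mean{A_IA_{I'}}_g-\mean{A_I}_g\mean{A_{I'}}_g&=4\,\vec a\cdot\Gamma_{I\cap I'}\vec b+O(\lambda^3|\vec v|+\lambda^2).
\end{align*}

We now average over $\vec v$ with the normalized weight \eqref{weight}. Each power of $|\vec v|$ counts as $\lambda^{-1/2}$. The average of $\vec v$ is $O(\lambda^{-1})$, and that of $\vec v\,\vec v^{\,T}$ is $2M^{-1}+O(\lambda^{-2})$. The first line then gives $\mean{A_I}=\vec a^{\,2}+O(\lambda)$.

The covariance receives two contributions. The average of the second line, symmetrized in $I$ and $I'$, gives $2\,\vec a\cdot M_{I\cap I'}\vec b$. The covariance in $\vec v$ of $\mean{A_I}_g$ and $\mean{A_{I'}}_g$ gives $-2\,\vec a\cdot M_IM^{-1}M_{I'}\vec b$. The remainders are $O(\lambda^{5/2})$. Finally, each integrand is the weight \eqref{weight} times a polynomial in $\lambda$ with smooth coefficients. The stationary phase expansion \cite{Hormander} of the ratios thus contains only integer powers of $\lambda$. The remainder is then $O(\lambda^2)$, which proves \eqref{bridge}.

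\end{document}
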